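\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lp}{\mathcal{L}_{>0}}
\newcommand{\La}{\mathcal{L}_{=1}}
\newcommand{\Stwo}{\mathbf{\Sigma}^0_2}
\newcommand{\Pone}{\mathbf{\Pi}^0_1}
\newcommand{\Ptwo}{\mathbf{\Pi}^0_2}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Undecidability in Probabilistic B\"uchi Automata\\ with Few States}
\author{Claude}
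\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic B\"uchi automata read infinite words and choose their
transitions at random. Chadha, Sistla and Viswanathan proved that
emptiness, universality and containment under the probable semantics,
and containment under the almost-sure semantics, are
$\Stwo$-complete. We study how many states this hardness needs. First,
we show that over a fixed alphabet the problems remain
$\Stwo$-complete with seven states for emptiness, six for universality
and five for containment. Next, we show that containment is
undecidable with four states under either semantics. Finally, we show
that almost-sure containment is decidable with three states, so four
is the exact threshold for that problem.
\end{abstract}

\section{Introduction}

A probabilistic B\"uchi automaton (PBA)~\cite{BG05} is a finite state
machine that reads an infinite word and draws each successor state
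from a distribution determined by its state and the input letter. Such
machines model reactive systems with random behavior, as well as
randomized run-time monitors. A PBA $\cB$ defines two languages. Its
\emph{probable semantics} $\Lp(\cB)$ consists of the words accepted
with positive probability, and its \emph{almost-sure semantics}
$\La(\cB)$ consists of those accepted with probability $1$.

Chadha, Sistla and Viswanathan~\cite{CSV11} located the basic
verification problems for these languages in the arithmetical
hierarchy. Emptiness, universality and containment are
$\Stwo$-complete under the probable semantics. Containment is also
$\Stwo$-complete under the almost-sure semantics, although emptiness
and universality are decidable there. Their reductions store the
control of a counter machine in the states of an automaton and then
apply closure constructions. They do not tell us whether small
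automata can be verified. We address this question. Transition
functions are total throughout, and we count every state, including a
rejecting sink.

Our first theme is that a few states already give the full degree of
undecidability.
\begin{enumerate}[(A)]
\item Over a fixed alphabet, emptiness of the probable semantics is
  $\Stwo$-complete for $7$ states, and universality is
  $\Stwo$-complete for $6$ states. Containment is $\Stwo$-complete for
  $5$ states under both semantics
  (Theorems~\ref{thm:probable} and~\ref{thm:alsure}).
\end{enumerate}
The proof stores the control and both counters of a machine in the
ratios of three small probabilities. A faulty simulation step
increases the product of these probabilities by a constant factor
relative to a correct step.

Our second theme is the exact point at which containment becomes
undecidable (Theorem~\ref{thm:alsure}).
\begin{enumerate}
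\item[(B)] Over a fixed alphabet, containment is undecidable for $4$
  states under both semantics.
\item[(C)] Over arbitrary alphabets, almost-sure containment is
  decidable for $3$ states. More generally, it is decidable when each
  automaton has at most two non-final states.
\end{enumerate}
The same threshold holds for probabilistic monitors under the probable
semantics. Behind (B) is a statement about matrices: it is undecidable
whether one nonnegative weighted automaton with two states is bounded
by a constant multiple of another (Lemma~\ref{lem:two}).

We do not determine the exact thresholds for general PBAs under the
probable semantics. We do show that, for each of the three problems,
an algorithm for one state fewer than our bound would solve a
numerical problem for which we know no algorithm
(Proposition~\ref{prop:barrier}).

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:probable}
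treats the probable semantics and Section~\ref{sec:alsure} the
almost-sure semantics. Section~\ref{sec:conc} lists the remaining
questions.

\head{Related Work.}
Undecidability of emptiness is due to Baier, Bertrand and
Gr\"o{\ss}er~\cite{BBG08}. The closely related value~$1$ problem on
finite words was shown undecidable by Gimbert and
Oualhadj~\cite{GO10}, and $\Ptwo$-complete in~\cite{CSV13}. Later work
restricted the structure of the automata, for example to one
probabilistic transition~\cite{FGO12}, or to weak automata and
automata of limited ambiguity~\cite{LP20}. State counts have been
studied for cut-point emptiness on finite words, where
Rote~\cite{Rot24} proves undecidability with seven states, or with six
states and a rational output vector. Adding a restart letter, as
in~\cite{BT00}, to his six-state instances and applying our
Lemma~\ref{lem:probes} would give $10$, $9$ and $8$ states for
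emptiness, universality and containment. That route gives only
$\Pone$-hardness.

We use several known ideas. Making two rare events compete over many
rounds comes from~\cite{BBG08,GO10}. Comparison up to a constant
factor is the big-O problem of Chistikov, Kiefer, Murawski and
Purser~\cite{CKMP22}, who proved it undecidable in general and
decidable for unambiguous automata; our Lemma~\ref{lem:tests} ends
with an instance of their decidable case. Testing equality by
comparing arithmetic and geometric means goes back to
Freivalds~\cite{Fre81}, and was applied to counter machines by Condon
and Lipton~\cite{CL89}. Programs with one arithmetic register go back
to Minsky~\cite{Min67} and Conway~\cite{Con72}.

\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf Words and matrices.}
Vectors are rows, $e_i$ is the $i$th unit vector, and $|x|$ is the sum
of the entries of a nonnegative vector $x$. Given a matrix $N_a$ for
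each letter $a$, we write $N_u$ for the product along the word $u$.
For nonnegative functions $f,g$ on words, $f=O(g)$ means that there is
a constant $C$ with $f(u)\le Cg(u)$ for \emph{all} $u$.

\head{Counter machines.}
A nondeterministic two-counter machine has a finite control graph.
Each instruction increments a counter, decrements a positive counter,
or checks that a counter is zero. We fix one such machine $\cC$, and
write $\Out(n)$ for the set of counter pairs with which it can halt
when started on $(n,0)$. By Minsky's simulation~\cite{Min67}, we can
choose $\cC$ so that, on the code of a Turing machine, it guesses an
input, runs the Turing machine on that input, and halts with a code of
the input if this run halts. Then $\{n\mid\Out(n)\text{ is finite}\}$
is $\Stwo$-hard and $\{n\mid \Out(n)=\emptyset\}$ is $\Pone$-hard,
under many-one reductions.

\head{Probabilistic B\"uchi automata.}
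A PBA over a finite alphabet $\Sigma$ is a tuple
$\cB=(Q,q_s,Q_f,\delta)$, with initial state $q_s$, final states
$Q_f$, and a probability distribution $\delta(q,a,\cdot)$ on $Q$ for
all $q\in Q$ and $a\in\Sigma$. All probabilities in this paper are
rational. A run is accepting if it visits $Q_f$ infinitely often. The
sets $\Lp(\cB)$ and $\La(\cB)$ contain the words of $\Sigma^\omega$
whose accepting runs have positive probability and probability $1$,
respectively.

\begin{prop}[{\cite[Sections 3 and 4]{CSV11}}]
\label{prop:csv}
Emptiness, universality and containment under the probable semantics,
and containment under the almost-sure semantics, are in $\Stwo$. The
languages $\La(\cB)$ are effectively closed under intersection, and
their emptiness is decidable.
\end{prop}

\noindent{\bf Finite probabilistic monitors.}
A PBA $\cM$ is a \emph{finite probabilistic monitor}
(FPM)~\cite{CSV09} if it has exactly one non-final state $q_r$, which
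is absorbing and not initial. Let $\overline\cM$ be obtained by making
$q_r$ the only final state. Then $\La(\overline\cM)$ is the complement
of $\Lp(\cM)$, so
\begin{equation}
\label{eq:dual}
\Lp(\cM_1)\subseteq\Lp(\cM_2)\iff
\La(\overline{\cM_2})\subseteq\La(\overline{\cM_1}).
\end{equation}

\section{Probable semantics}
\label{sec:probable}

We first reduce a comparison of two functions on finite words to each
of our decision problems (Lemma~\ref{lem:probes}). We then show that
the comparison is $\Stwo$-hard for very small devices
(Lemma~\ref{lem:three}).

\subsection{From finite to infinite words}

\begin{defi}
A \emph{probe} $X$ over $\Gamma$ has a finite state set $S$, a
\emph{home} state $o\in S$, a rational distribution $\xi$ with
$\xi(o)\ge\frac12$, and rational substochastic matrices $P_a$ for
$a\in\Gamma$. Each letter $a$ has designated states $\src(a),\tgt(a)$
with $P_a(\src(a),\tgt(a))=1$. The \emph{value} of $u\in\Gamma^*$ is
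\[
X(u)=1-(\xi P_u)(o).
\]
A word is \emph{coherent} if its letters, viewed as edges
$\src(a)\to\tgt(a)$, form a walk from $o$ to $o$. The probe is
\emph{stable} if every $P_a$ is stochastic and $\src(a)=\tgt(a)=o$ for
all $a$.
\end{defi}

For a stable probe, every word is coherent and has value at most
$\frac12$. Let $v$ be a nonnegative rational vector, and let the $N_a$
be nonnegative rational $d\times d$ matrices. For every small enough
rational $\kappa>0$ there is a stable probe with $d+1$ states and
value
\begin{equation}
\label{eq:stable}
\kappa^{|u|+1}\,|vN_u|.
\end{equation}
Indeed, use $\kappa v$ and $\kappa N_a$ on $d$ states, and send all
remaining probability home.

\begin{lem}
\label{lem:probes}
Let $X$ and $Y$ be probes over $\Gamma$ with $m$ and $n$ states, where
$Y$ is stable. Over $\Sigma=\Gamma\cup\{\#\}$ one can construct FPMs
$\cM_X,\cM_Y$ with $m+1$ and $n+1$ states, a PBA $\cU$ with $m+n$
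states, and a PBA $\cE$ with $m+n+1$ states, with the following
property. The statements
\[
\Lp(\cM_X)\subseteq\Lp(\cM_Y),\qquad \Lp(\cU)=\Sigma^\omega,\qquad
\Lp(\cE)=\emptyset
\]
all hold if $Y=O(X)$, and all fail if $Y\ne O(X)$ on the coherent
words of $X$.
\end{lem}

\begin{proof}
Write words with infinitely many $\#$ as $u_0\#u_1\#u_2\cdots$ with
$u_k\in\Gamma^*$. In the second case of the lemma there is a word
$\alpha^*=\#u_1\#u_2\cdots$ with coherent $u_k$ such that
\[
\textstyle\sum_k X(u_k)<1,\qquad \sum_k Y(u_k)=\infty .
\]
To obtain it, choose for each $j\ge1$ a coherent $v_j$ with
$Y(v_j)>2^{j+1}X(v_j)$, and repeat it $\lceil 1/Y(v_j)\rceil$ times.

\head{(Containment.)}
The monitor $\cM_X$ starts in $o_X$. On $a\in\Gamma$ it follows $P_a$
and sends the missing probability to $q_r$. On $\#$ it sends $o_X$ to
the distribution $\xi_X$, and all other states to $q_r$. Define
$\cM_Y$ likewise. A run of $\cM_X$ that survives the $k$th $\#$
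survives the next one with probability $1-X(u_k)$. So a word of
$\Lp(\cM_X)$ with infinitely many $\#$ has $\sum X(u_k)<\infty$. The
language $\Lp(\cM_Y)$ consists exactly of the words with finitely many
$\#$ and those with $\sum Y(u_k)<\infty$. This gives containment in
the first case. In the second, $\alpha^*$ is a counterexample.

\head{(Universality.)}
The automaton $\cU$ is the disjoint union of the two monitors without
their reject states. Rejecting transitions of $\cM_X$ are redirected
to $o_Y$, and those of $\cM_Y$ to $o_X$. The initial state is $o_Y$,
and the final states are those of $S_Y$.

Suppose $Y=O(X)$. On a word of $\Lp(\cM_Y)$ the run stays in $S_Y$
with positive probability. Every other word has $\sum X(u_k)=\infty$,
so almost no run stays in $S_X$ from some point on. Thus $\cU$ is
universal. On $\alpha^*$, the probability of leaving $S_X$ while
reading $u_k\#$ is at most $2X(u_k)$, since $\xi_X(o_X)\ge\frac12$. By
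the Borel--Cantelli lemma, almost every run leaves $S_X$ only finitely
often. As $\sum Y(u_k)=\infty$, almost no run stays in $S_Y$ from some
point on. Hence $\alpha^*\notin\Lp(\cU)$.

\head{(Emptiness.)}
The states of $\cE$ are those of $\cM_X$, those of
$S_Y\setminus\{o_Y\}$, and a new state $f$, which is the only final
state. The initial state is $o_X$. On $a\in\Gamma$, the states of
$\cM_X$ behave as before. The states of $S_Y\setminus\{o_Y\}$ follow
$Y$, except that transitions into $o_Y$ go to the state $\tgt(a)$ of
$X$. On $\#$, the state $o_X$ goes to $\frac12(\xi_X+\xi_Y)$ with
$o_Y$ identified with $o_X$, the other states of $\cM_X$ go to $q_r$,
and the states of $S_Y\setminus\{o_Y\}$ go to $f$. The state $f$ has
the same outgoing transitions as $o_X$.

Say that a run \emph{enters round $k$} if it reads the $k$th $\#$ in
$o_X$ or $f$. Such a run moves to $f$ on the next $\#$ with
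probability $Y(u_k)/2$. It reaches $q_r$ by then with probability at
least $X(u_k)/2$. Equality holds if $u_k$ is coherent, because
redirected runs then follow the states $\tgt(a)$ back to $o_X$.

If $Y\le CX$, then on any input the expected number of visits to $f$
is at most $C$ times the probability of reaching $q_r$. It is
therefore finite, and $\Lp(\cE)=\emptyset$. On $\alpha^*$, a run that
is in $f$ after some $\#$ enters the next round with probability $1$.
So $q_r$ is reached with probability at most $\frac12\sum X(u_k)<1$. A
run that avoids $q_r$ and visits $f$ finitely often enters all but
finitely many rounds. Since $\sum Y(u_k)=\infty$, these runs have
probability $0$. Hence $\alpha^*\in\Lp(\cE)$.
\end{proof}

\subsection{Decision problems}

We first put the machine $\cC$ in a form suited to three coordinates.
Fix $d=(d_1,d_2,d_3)=(0,1,3)$. A \emph{program} is a directed graph on
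vertices $1,\dots,R$, with an initial vertex $p_0$ and a final vertex.
Each edge carries an integer, and each vertex $p$ carries a
permutation $(i_p,j_p,k_p)$ of $(1,2,3)$. A configuration $(p,h)$ with
$h\in\mathbb Z$ can proceed only if
\[
h=n\,(d_{j_p}-d_{i_p})\quad\text{for an integer } n\ge0 .
\]
In that case put $h'=n(d_{k_p}-d_{j_p})$. The program may follow an
edge from $p$ to $p'$ carrying $c$ to the configuration $(p',h'+c)$.
If $p$ is final, it may halt with \emph{output} $h'$.

\begin{lem}
\label{lem:program}
There is a program whose outputs from $(p_0,2^{n_0})$ are, for every
$n_0$, exactly the numbers $2\cdot2^x9^y$ with $(x,y)\in\Out(n_0)$.
\end{lem}

\begin{proof}
The operations $h\mapsto h'$ available at a vertex include
\[
n\mapsto2n,\quad 2n\mapsto-3n,\quad -3n\mapsto n,\quad
-n\mapsto3n,\quad 3n\mapsto-2n\qquad(n\ge0).
\]
On nonnegative integers we can therefore multiply by $2$, divide by
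$2$ via $2n\mapsto-3n\mapsto n$, and multiply by $9$ via
$n\mapsto2n\mapsto-3n\mapsto9n$. We can divide by $9$ via
$9n\mapsto-6n\mapsto2n$ followed by division by $2$. Each division
blocks unless it is exact. We can add a constant by doubling, halving
and then following an edge that carries it.

Represent the counter pair $(x,y)$ by $2^x9^y$. Increments and
decrements become multiplications and divisions by $q\in\{2,9\}$. A
zero test subtracts a nondeterministically chosen
$r\in\{1,\dots,q-1\}$, divides by $q$, multiplies by $q$ and adds $r$.
The final vertex doubles the register.
\end{proof}

\begin{lem}
\label{lem:three}
There is a fixed alphabet $\Gamma$ over which, given $n_0$, one can
construct a probe $X$ with four states and a stable probe $Y$ with two
states such that
\begin{enumerate}[(1)]
\item if $\Out(n_0)$ is finite, then $Y=O(X)$;
\item otherwise $Y\ne O(X)$ on the coherent words of $X$.
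\end{enumerate}
\end{lem}

\begin{proof}
Take the program of Lemma~\ref{lem:program} and put $K=3R$. For
$v\in\mathbb Z^3$ let
\[
D(v)=2^{-(v_1+v_2+v_3)}\diag(8^{v_1},8^{v_2},8^{v_3}),\qquad
[v]=(1,1,1)D(v).
\]
The matrix $D(v)$ has determinant $1$ and depends only on $v$ modulo
$(1,1,1)$. The \emph{code} of $(p,h)$ is $[Khe_{i_p}+pd]$. Let
$\sigma$ be the code of $(p_0,2^{n_0})$. Let $V_{p,i}$ be a matrix
that replaces coordinates $i_p$ and $j_p$ by their arithmetic mean,
and then permutes the coordinates so that coordinate $k_p$ moves to
position $i$.

The letters and their $3\times3$ matrices $N_a$ are as follows. We
refer to the values $0,1$ of $\src$ and $\tgt$ as \emph{modes}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
letter $a$ & $\src(a)\to\tgt(a)$ & $N_a$\\
\hline
$\mathsf{step}$ & $0\to0$ & $D(Kd)$\\
an edge from $p$ to $p'$ carrying $c$ & $0\to0$ &
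  $D(-pd)\,V_{p,i_{p'}}\,D(Kce_{i_{p'}}+p'd)$\\
$\mathsf{halt}$ (with $p$ the final vertex) & $0\to1$ & $D(-pd)\,V_{p,1}$\\
$\mathsf{wait}$ & $1\to1$ & $\diag(\frac14,2,1)$\\
$\$$ & $1\to0$ & $x\mapsto\frac45\cdot\frac{x_1+2x_2}{3}\,\sigma$\\
\hline
\end{tabular}
\end{center}
The \emph{potential} $\Phi(x)$ of a positive vector is $x_1x_2x_3$ in
mode $0$ and $x_1x_2^2$ in mode $1$. By the inequality of means, no
$N_a$ with $a\neq\$$ decreases the potential, and $N_{\$}$ multiplies
it by at least $(4/5)^3$. For $\mathsf{halt}$ we use that $x_2=x_3$
afterwards, so that the two potentials agree.

A \emph{segment} is a word whose only $\$$ is its last letter. Spell a
halting computation with output $h$ by writing, for each
configuration, $\mathsf{step}^n$ with its integer $n$, followed by the
edge taken or by $\mathsf{halt}$. Then append $\mathsf{wait}^{Kh}\$$.
The resulting segments are called \emph{perfect}.

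\head{Claim:} A perfect segment with output $h$ maps $\sigma$ to
$\frac45\sigma$, and the vector just before its $\$$ is
$(1,1,2^{-Kh})$. Every other coherent segment maps $\sigma$ to
$\lambda\sigma$ with $\lambda>1$.

\head{Proof of the claim:} Start from the code of $(p,h)$. Read
$\mathsf{step}^n$, and then an edge letter or $\mathsf{halt}$ that
leaves a vertex $q$. The averaging is applied to $[v]$, where
\[
v=K(he_{i_p}+nd)+(p-q)d .
\]
Modulo $K$ we have $v_{i_q}-v_{j_q}\equiv(p-q)(d_{i_q}-d_{j_q})$, and
the right side has absolute value less than $K$. So the averaged
coordinates are equal iff $q=p$ and $h=n(d_{j_p}-d_{i_p})$. In that
case $[v]=[Kh'e_{k_p}]$. An edge letter then produces the code of the
next configuration, and $\mathsf{halt}$ produces $[Kh'e_1]$. Otherwise
the averaged coordinates differ by a factor of at least $8$, and
$\Phi$ grows by a factor of at least $(9/2)^2/8>2$.

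After a correct computation with output $h$, the word
$\mathsf{wait}^n$ leads to $(4^{Kh-n},2^{n-Kh},2^{-Kh})$. If $n=Kh$,
this is the stated vector. If not, $x_1/x_2$ is at least $8$ or at
most $1/8$. The quotient $((x_1+2x_2)/3)^3/(x_1x_2^2)$ is then at
least $\min(1000/216,\,4913/1728)>2$. So a coherent segment that is
not perfect multiplies $\Phi$ by more than $2(4/5)^3>1$.
{\bf (End of the claim.)}

\medskip
Choose an integer $\Lambda$ such that every entry of $\sigma$, and
some entry in every column of every $N_a$, is at least $1/\Lambda$.
Require also that $|\sigma|$ and all row sums of the $N_a$ are at most
$\Lambda-1$. Put $\kappa=1/(4\Lambda^2)$, and let $Y$ be the stable
two-state probe with $Y(u)=\kappa^{|u|+1}$.

The probe $X$ has states $0,1,2,3$ and home $0$. In mode $m$, the
state $m$ is the \emph{reservoir}, and the states $1-m,2,3$ hold
coordinates $1,2,3$. The distribution $\xi$ is $\kappa\sigma$ on the
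states $1,2,3$, with the rest at home. On a letter $a$:
\begin{itemize}
\item the state $\src(a)$ goes to $\tgt(a)$;
\item the state holding coordinate $i$ in mode $\src(a)$ goes to the
  state holding coordinate $j$ in mode $\tgt(a)$ with probability
  $\kappa N_a(i,j)$;
\item if $a=\$$, the state $3$ loses probability $\kappa$, so that its
  row sums to $1-\kappa$;
\item all remaining probability goes to $\tgt(a)$.
\end{itemize}
Every state thus goes to $\tgt(a)$ with probability at least
$\frac34$. The \emph{current mode} is $0$ initially, and is $\tgt(a)$
after reading $a$. Let $x^{(t)}$ be the vector of coordinates in the
current mode after $t$ letters, divided by $\kappa^{t+1}$. Then
$x^{(0)}=\sigma$. If the next letter $a$ has $\src(a)$ equal to the
current mode, then $x^{(t+1)}=x^{(t)}N_a$.

\head{Proof of (2).} The outputs are unbounded. Given $r$, choose
perfect segments $v_r,v_{r-1},\dots,v_1$, in this order, whose outputs
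$h_j$ satisfy
\[
2^{-Kh_j}\le\tfrac1r\,(4/5)^r\,\kappa^{|v_{j+1}\cdots v_r|}.
\]
The word $u=v_1\cdots v_r$ is coherent. Its $j$th $\$$ loses
probability
\[
\kappa^{|v_1\cdots v_j|+1}(4/5)^{j-1}2^{-Kh_j}\le\tfrac1r(4/5)^r\,Y(u).
\]
At the end, the states $1,2,3$ hold probability $(4/5)^r|\sigma|Y(u)$.
Hence $X(u)\le(4/5)^r(1+|\sigma|)Y(u)$, and $r$ is arbitrary.

\head{Proof of (1).} Let $H\ge0$ bound the outputs. We show that
$X(u)\ge2^{-KH}Y(u)$ for every word $u$. Since $Y(u)\le\frac14$, we
may assume $X(u)<\frac14$. The total probability then always exceeds
$\frac34$, so the current reservoir always holds more than $\frac12$.
In particular, $u$ ends in mode $0$.

Suppose a letter $a$ is read at time $t$ and $\src(a)$ is not the
current mode. Then $x^{(t+1)}=x'N_a$, where $x'$ is $x^{(t)}$ with its
first coordinate replaced by the scaled content of the reservoir. So
$x'_1\ge\frac12\kappa^{-t-1}$. By induction on $t$ and the choice of
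$\Lambda$, all coordinates of $x^{(t)}$ are at least $\Lambda^{-t-1}$.
Therefore, in either mode,
\[
\Phi(x')\ge\tfrac12(\kappa\Lambda^2)^{-t-1}\ge2 .
\]
Together with the claim, this shows that any segment that is not
perfect, coherent or not, takes a vector $\lambda\sigma$ with
$\lambda\ge1$ to another such vector.

Split $u$ into segments followed by a word without $\$$. If some
segment is perfect, the first such segment starts from $\lambda\sigma$
with $\lambda\ge1$. Its $\$$ loses probability at least
$2^{-KH}\kappa^{|u|+1}$, as required. If no segment is perfect, the
final potential is at least $1$. Some coordinate of $x^{(|u|)}$ is
then at least $1$, and so $X(u)\ge\kappa^{|u|+1}$.
\end{proof}

\begin{thm}
\label{thm:probable}
There is a fixed alphabet $\Sigma$ over which the following problems
are $\Stwo$-complete:
\begin{enumerate}[(1)]
\item whether $\Lp(\cB)=\emptyset$, for a PBA $\cB$ with $7$ states;
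\item whether $\Lp(\cB)=\Sigma^\omega$, for a PBA $\cB$ with $6$ states;
\item whether $\Lp(\cM_1)\subseteq\Lp(\cM_2)$, for FPMs with $5$ and
  $3$ states respectively.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds are in Proposition~\ref{prop:csv}. For the lower
bounds, apply Lemma~\ref{lem:probes} with $m=4$ and $n=2$ to the
probes of Lemma~\ref{lem:three}.
\end{proof}

A probabilistic automaton on finite words has \emph{value $1$} if its
acceptance probabilities have supremum $1$.

\begin{cor}
The value $1$ problem is $\Ptwo$-complete for $7$ states over a fixed
alphabet.
\end{cor}

\begin{proof}
Membership in $\Ptwo$ follows from the definition. Make $f$ absorbing
in $\cE$. If $Y\le CX$, the probability of reaching $f$ is at most $C$
times that of reaching $q_r$, hence at most $C/(C+1)$. For coherent
$v$, the acceptance probability of $(\#v)^n\#$ tends to
$Y(v)/(X(v)+Y(v))$. So the value is $1$ iff $\Out(n_0)$ is infinite.
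\end{proof}

The next proposition describes what lies just below our bounds. Its
proof is in the Appendix.

\begin{prop}
\label{prop:barrier}
Consider the probable semantics, with the alphabet part of the input.
\begin{enumerate}[(1)]
\item An algorithm for emptiness with $6$ states, or for universality
  with $5$ states, would decide whether a finite set of nonnegative
  rational $2\times2$ matrices has bounded products.
\item An algorithm for containment with $3$ states would decide
  whether $\ln a/\ln b=\ln c/\ln d$ for rationals $a,b,c,d\in(0,1)$.
\end{enumerate}
\end{prop}

The second question is tied to the four exponentials conjecture;
see~\cite[Section 1]{CKMP22}.

\section{Almost-sure semantics}
\label{sec:alsure}

We now determine the number of states at which almost-sure containment
becomes undecidable. The results are summarized in
Figure~\ref{fig:results} and stated in Theorem~\ref{thm:alsure}.

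\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
States per automaton & at most $3$ & $4$ & $5$ or more\\
\hline
Containment & decidable & undecidable ($\Pone$-hard) & $\Stwo$-complete\\
\hline
\end{tabular}
\caption{Containment for PBAs under the almost-sure semantics, and for
FPMs under the probable semantics.}
\label{fig:results}
\end{figure}

\subsection{Undecidability with four states}

We now have only two coordinates in each automaton. We write a
computation as a sequence of integers $N_1,M_1,N_2,M_2,\dots$. One
family of matrices tests that $M_j$ is the successor of $N_j$. The
other tests that $N_{j+1}=M_j$, and also enforces the finite control.

\begin{lem}
\label{lem:two}
There is a fixed alphabet $\Gamma$ for which, given $n_0$, one can
construct nonnegative rational $2\times2$ matrices $A_a,B_a$
($a\in\Gamma$) and a positive rational vector $v$ such that
\[
|vA_u|=O\bigl(|(1,1)B_u|\bigr)\iff\Out(n_0)=\emptyset .
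\]
\end{lem}

\begin{proof}
Give $\cC$ a new first instruction $\mathsf{load}$, which adds $n_0$
to the first counter, and a new last instruction $\mathsf{stop}$,
which changes nothing. A \emph{block} is a word
$U\,\iota\,V\diamond$, where $\iota$ is an instruction and $U,V$ are
words over the digits $2,3,5$. The digits of $U$ are \emph{up} digits,
and those of $V$ are \emph{down} digits. An \emph{attempt} is a
sequence of blocks such that
\begin{itemize}
\item the instructions follow the control graph from $\mathsf{load}$
  to $\mathsf{stop}$;
\item the first word $U$ contains no digit other than $5$;
\item each $\iota$ is enabled when the counters are the numbers of
  $2$s and $3$s in its word $U$.
\end{itemize}
The attempts form a regular language. Fix a strongly connected finite
labelled graph $G$ with a base vertex, in which the walks from the
base to their first return spell exactly the attempts. We arrange that
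each edge determines whether it is up or down (if it is a digit), and
whether it comes after $\mathsf{stop}$ in its attempt. The alphabet
$\Gamma$ is the set of edges of $G$. It does not depend on $n_0$.

\head{Constants.} Give the vertices $p$ of $G$ distinct Euclidean unit
vectors $v_p$ with positive rational entries. Let $R_p$ be the
rotation matrix with first row $v_p$, and let $v$ be the vector of the
base. Call a $2\times2$ matrix $S$ \emph{$\eta$-close} if $S(1,1)=1$
and its other entries lie in $[0,\eta]$. Choose a rational
$\eta\in(0,1)$ such that, for all $\eta$-close $S,S'$ and all vertices
$p,q$,
\begin{equation}
\label{eq:eta}
R_p^{T}SR_q\text{ has positive entries},\qquad
\|SR_pR_q^{T}S'\|\le(1+\eta)^{-6}\ \text{ if }p\ne q .
\end{equation}
Here $\|\cdot\|$ is the Euclidean operator norm. Such an $\eta$ exists
by continuity: for $\eta=0$ the matrix is $v_p^Tv_q$, and the norm is
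$v_pv_q^T<1$. Choose an integer $k\ge2$ with $2^{-k}\le\eta$.

If $\iota$ changes the counters by $(x,y)$, put
$\rho_\iota=(5\cdot2^x3^y)^k>1$. Let $H\ge2$ bound the numerators and
denominators of these numbers. Choose a rational $\mu\in(0,\eta]$ such
that $\varepsilon=\mu^3\le H^{-2}$. Put
$\varepsilon_\iota^-=\varepsilon_\iota^+=\varepsilon$, except that
$\varepsilon^-_{\mathsf{load}}=\varepsilon^+_{\mathsf{stop}}=0$.

\head{Matrices.} For an edge $a$ from $p$ to $q$ put
$A_a=R_p^TT_aR_q$, where $T_a$ and $B_a$ are as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
label of $a$ & $T_a$ & $B_a$\\
\hline
up digit $\pi$ & $\diag(1,\pi^{-k})$ & $\diag(\pi^k,\pi^{-k})$\\
down digit $\pi$ before $\mathsf{stop}$ & $\diag(1,\pi^{-k})$ & $\diag(\pi^{-k},\pi^k)$\\
down digit $\pi$ after $\mathsf{stop}$ & $\diag(1,\pi^{-3k})$ & $\diag(\pi^{-k},\pi^k)$\\
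instruction $\iota$ & $(1,\mu)^T(1,\mu)$ &
 $x\mapsto\bigl(\rho_\iota x_1+(\varepsilon^-_\iota\rho_\iota
 +\varepsilon^+_\iota/\rho_\iota)x_2,\ x_2/\rho_\iota\bigr)$\\
$\diamond$ before $\mathsf{stop}$ & $\diag(1,\mu)$ & $x\mapsto\frac12(x_1+x_2)\,(1,1)$\\
$\diamond$ after $\mathsf{stop}$ & $(1,\mu^2/32)^T(1,0)$ & $x\mapsto\frac12(x_1+x_2)\,(1,1)$\\
\hline
\end{tabular}
\end{center}
Every $T_a$ is $\eta$-close, so every $A_a$ is positive.

\head{Attempts.} Consider an attempt with blocks
$U_j\iota_jV_j\diamond$ for $1\le j\le m$. Let $N_j$ and $M_j$ be the
$k$th powers of the products of the digits of $U_j$ and of $V_j$.
Write $\rho_j,\varepsilon_j^\pm$ for the constants of $\iota_j$. A
\emph{fault} is a failure of one of the equations
\[
M_1=\rho_1N_1,\quad N_2=M_1,\quad M_2=\rho_2N_2,\quad\dots,\quad
M_m=\rho_mN_m .
\]
By unique factorization, a faultless attempt exists iff
$\Out(n_0)\ne\emptyset$. Put
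\[
r_j=\frac{M_j}{\rho_jN_j},\qquad
\varphi_j^-=\sqrt{1+\varepsilon_j^-/N_j^2},\qquad
\varphi_j^+=\sqrt{1+\varepsilon_j^+/M_j^2}.
\]
Starting from $(1,1)$, the $B$-matrices of $U_j\iota_jV_j$ produce
$\bigl(1/r_j+(\varepsilon_j^-\rho_j+\varepsilon_j^+/\rho_j)/(N_jM_j),\ r_j\bigr)$.
So block $j$ multiplies $(1,1)$ by
\[
b_j=\tfrac12\bigl((\varphi_j^-)^2/r_j+(\varphi_j^+)^2r_j\bigr)
=\varphi_j^-\varphi_j^+\cosh\tau_j,\qquad
\tau_j=\ln(r_j\varphi_j^+/\varphi_j^-).
\]
In a product of $T$-matrices, two consecutive matrices of rank one,
together with the diagonal matrices between them, give a scalar
factor. Between $\iota_j$ and $\iota_{j+1}$ this is the \emph{link
factor}
\[
1+\frac{\varepsilon}{M_jN_{j+1}}=\varphi_j^+\varphi_{j+1}^-\cos\theta_j,
\qquad
\sin\theta_j=\frac{\sqrt\varepsilon\,\bigl|1/M_j-1/N_{j+1}\bigr|}{\varphi_j^+\varphi_{j+1}^-},
\]
where $\theta_j$ is the angle between $(1,\sqrt\varepsilon/M_j)$ and
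$(1,\sqrt\varepsilon/N_{j+1})$. Between $\mathsf{stop}$ and the last
$\diamond$ it is the \emph{bonus factor} $1+\varepsilon/(32M_m^3)$.
Between that $\diamond$ and the next $\mathsf{load}$ it is $1$.

Thus the attempt multiplies $v$ by the product of its link and bonus
factors, and it multiplies $(1,1)$ by $\prod_j b_j$. As
$\varphi_1^-=\varphi_m^+=1$, the quotient of the two multipliers is
\[
Z=\Bigl(1+\frac{\varepsilon}{32M_m^3}\Bigr)
\frac{\prod_{j<m}\cos\theta_j}{\prod_{j\le m}\cosh\tau_j}.
\]

\head{Claim:} An attempt with a fault has $Z\le1$. If a faultless
attempt exists, then some attempt has $Z>1$.

\head{Proof of the claim:} Consider the last fault in the order listed
above. All later equations hold and every $\rho_j>1$, so the number on
its left side is at most $M_m$.

Suppose the fault is $N_{j+1}\ne M_j$. Let $n^k\le M_m$ be the smaller
of these two $k$th powers. Since $k\ge2$,
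\[
\bigl|1/M_j-1/N_{j+1}\bigr|\ge n^{-k}-(n+1)^{-k}
\ge\tfrac12n^{-k-1}\ge\tfrac12M_m^{-3/2}.
\]
Each $\varphi^2$ is at most $2$, so
$\sin^2\theta_j\ge\varepsilon/(16M_m^3)$. Hence
$\cos\theta_j\le1-\varepsilon/(32M_m^3)$, and $Z\le1$.

Suppose the fault is $r_j\ne1$, and put $L=\min(N_j,M_j)\le M_m$. Then
$r_j$ is a quotient of distinct positive integers, one of which is at
most $HL$. So $|\ln r_j|\ge1/(2HL)$. On the other hand,
$|\ln(\varphi_j^+/\varphi_j^-)|\le\varepsilon/(2L^2)\le1/(4HL)$. Hence
$|\tau_j|\ge1/(4HL)$ and
\[
\cosh\tau_j\ge1+\frac1{32H^2L^2}\ge1+\frac{\varepsilon}{32M_m^3}.
\]
Again $Z\le1$.

In a faultless attempt, $\theta_j=0$ and $|\tau_j|\le N_1^{-2}$ for
all $j$. Therefore
\[
\ln Z\ge\ln\bigl(1+\varepsilon/(32M_m^3)\bigr)-mN_1^{-4}.
\]
Add $c$ digits $5$ to every $U_j$ and $V_j$. The attempt stays
faultless, and all $N_j,M_j$ are multiplied by $5^{kc}$. The two terms
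above have orders $5^{-3kc}$ and $5^{-4kc}$, so $Z>1$ for large $c$.
{\bf (End of the claim.)}

\medskip
If $\Out(n_0)\ne\emptyset$, repeating an attempt with $Z>1$ makes
$|vA_u|/|(1,1)B_u|$ unbounded. From now on assume
$\Out(n_0)=\emptyset$, so that every attempt has $Z\le1$.

\head{Walks.} Let $w$ be a nonempty walk in $G$ from $p$ to $q$. It is
a factor of a concatenation of attempts. We have $A_w=R_p^TT_wR_q$ and
$T_w=g(w)S$, where $S$ is $\eta$-close and $g(w)$ is the product of
the link and bonus factors whose two rank-one letters both lie in $w$.
Call a block \emph{counted} if it lies in $w$ together with the
preceding $\diamond$. Let $b(w)$ be the product of the $b_j$ over the
counted blocks. No $B_a$ decreases $\sqrt{x_1x_2}$, and a counted
block starts from a multiple of $(1,1)$. So $B_w$ multiplies
$\sqrt{x_1x_2}$ by at least $b(w)$. We show that
\begin{equation}
\label{eq:walk}
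g(w)\le(1+\eta)^3\,b(w).
\end{equation}
Of the blocks that meet $w$, only the first and the last can be
uncounted. At most two factors of $g(w)$ involve an uncounted block,
and each is at most $1+\eta$. Group the other factors and the counted
blocks by attempts. A whole attempt contributes $Z\le1$ to
$g(w)/b(w)$. Link factors are at most $\varphi_j^+\varphi_{j+1}^-$,
while $b_j\ge\varphi_j^-\varphi_j^+$ and all $\varphi_j^\pm\ge1$. So a
proper part of an attempt contributes at most its bonus factor if it
contains the last block, and at most $1$ otherwise. Only the first
group can be a proper part containing a last block. This
proves~\eqref{eq:walk}.

\head{Arbitrary words.} Split $u\in\Gamma^+$ into maximal walks
$w_1\cdots w_s$. Each $w_i$ ends at a vertex other than the one at
which $w_{i+1}$ starts. Apply~\eqref{eq:eta} to the pairs
$w_1w_2,w_3w_4,\dots$, and use $\|S\|\le2$ for a possible unpaired
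walk. With~\eqref{eq:walk} this gives
\[
\|A_u\|\le2(1+\eta)^{-6\lfloor s/2\rfloor}\prod_ig(w_i)\le16\prod_ib(w_i).
\]
By the inequality of means, $|(1,1)B_u|\ge2\prod_ib(w_i)$. Hence
$|vA_u|=O(|(1,1)B_u|)$.
\end{proof}

\subsection{Decidability with three states}

Let $\cB_1,\cB_2$ be PBAs with at most two non-final states each. By
adding unreachable states, assume that each has exactly two, named $1$
and $2$. In this subsection $A_a$ and $B_a$ are the transition
matrices of $\cB_1$ and $\cB_2$ restricted to these states. Let $p$ be
the least positive transition probability in the two automata. Each
row of $A_a$ or $B_a$ sums either to $1$ or to at most $1-p$. In the
second case we call the row \emph{deficient}. Put
\[
g_i(u)=1-|e_iA_u|,\qquad\ell_i(u)=1-|e_iB_u|,\qquad
g=\max(g_1,g_2),\qquad\ell=\max(\ell_1,\ell_2).
\]
Thus $g_i(u)$ and $\ell_i(u)$ are the probabilities of meeting a final
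state while reading $u$ from $i$. We have
$\ell(u)\le\ell(uv)\le\ell(u)+\ell(v)$, and likewise for $g$.

A word has a \emph{track from $i$} if $\cB_2$ reads it from $i$ using
only transitions of probability $1$ between non-final states. A
\emph{leg from $i$} is a word $ua$, with $a$ a letter, such that $u$
has a track from $i$ and $\ell_i(ua)=0$. The legs form an effectively
regular language.

\begin{lem}
\label{lem:legs}
\begin{enumerate}[(1)]
\item If $\ell(u)<p/4$, then $u$ is a product of legs $w_k$ with
  $\sum_k\ell(w_k)\le4\ell(u)/p$.
\item Every $\alpha\notin\La(\cB_2)$ can be written $u\alpha'$, where
  $\cB_2$ can reach a non-final state $i$ on $u$, and either $\alpha'$
  has a track from $i$, or $\alpha'$ is a product of legs
  $w_1w_2\cdots$ with $\sum_k\ell(w_k)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Propagate a nonnegative vector by the $B_a$ along a word. Suppose that
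its total mass stays at least $m>0$ and that less than $pm/2$ is lost
in all. Choose a state with mass at least $m/2$. Follow its track up
to the first letter at which its row is not a unit vector. This row is
not deficient, since otherwise at least $pm/2$ would be lost. So both
its entries are at least $p$. We have read a leg, and both states now
have mass at least $pm/2$. Repeat this procedure. Every leg $w$ after
the first loses mass at least $\ell(w)pm/2$.

For (1), start from $(\frac12,\frac12)$ and take $m=\frac12$. The
estimate then applies to the first leg too, and a nonempty unfinished
track at the end is also a leg.

For (2), there is a position of $\alpha$ and a non-final state
reachable there from which the final states are avoided with
probability $m>0$. Propagate the unit vector of that state, and start
the procedure once the remaining loss is below $pm/2$. Either some
track is infinite, or we obtain legs with $\sum\ell(w_k)<\infty$. In
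the second case, move finitely many legs into $u$.
\end{proof}

\begin{lem}
\label{lem:tests}
The following are decidable:
\begin{enumerate}[(1)]
\item whether a given regular language contains legs with arbitrarily
  small $\ell$;
\item whether $g=O(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a letter $a$ \emph{safe} if $B_a$ is stochastic. Write a leg as
$w=sz$, where $s$ is its longest prefix of safe letters. If $z$ is
empty, then $\ell(w)=0$. Otherwise $s$ has a track. Start $\cB_2$ in
the other non-final state. A run that joins the track meets no final
state during $w$. The probability of staying off the track throughout
$s$ is
\[
x(s)=|\det B_s|,
\]
which is a product of weights of letters. The first letter of $z$ has
its deficient row at the state off the track. Hence
\begin{equation}
\label{eq:leg}
p\,x(s)\le\ell(w)\le x(s).
\end{equation}

For (1), first check whether the language contains a leg of safe
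letters. If it does not, then by~\eqref{eq:leg} we must decide whether
a product of weights in $[0,1]$ can be arbitrarily small along the
accepting paths of a finite automaton. This holds iff the trimmed
automaton has an edge of weight $0$ or a cycle of weight less than
$1$.

For (2), it suffices to decide $g=O(\ell)$ on legs, by
Lemma~\ref{lem:legs}(1), subadditivity and $g\le1$. If $A_a$ is not
stochastic for some safe $a$, the answer is no. So assume that all
these matrices are stochastic. Legs of safe letters then have $g=0$.
Call $(i,j)$ \emph{useful} if some leg $z$ from $i$ starts with an
unsafe letter and has $g_j(z)>0$. This is nonemptiness of a regular
language. Let $y_j(s)$ be the largest entry in column $j$ of $A_s$.
Then
\[
\max_j y_j(s)g_j(z)\le g(sz)\le\sum_j y_j(s)g_j(z).
\]
Fix one witness $z$ for each useful pair. By~\eqref{eq:leg},
$g=O(\ell)$ iff for each useful $(i,j)$ we have $y_j=O(x)$ on the
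regular set of safe words with a track ending in $i$.

Compute column $j$ of $A_s$ by reading $s$ from right to left. While
the column has one nonzero entry, a finite automaton knows its
position, and its value $y$ is a product of matrix entries. The column
may become zero, and then it stays zero. If both entries become
positive, they lie in $[py,y]$, and further stochastic matrices keep
them in this interval. Thus, up to a factor $p$, the number $y_j(s)$
is a product of rational weights along the run of a deterministic
automaton on the reverse of $s$. Combine this automaton with the
regular constraint and the weights of $x$. Delete the edges of
$y$-weight $0$ and trim. Then $y_j=O(x)$ iff no remaining edge has
$x$-weight $0$ and no simple cycle has larger $y$-weight than
$x$-weight.
\end{proof}

\begin{lem}
\label{lem:decide}
It is decidable whether $\La(\cB_1)\subseteq\La(\cB_2)$, for PBAs with
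at most two non-final states each.
\end{lem}

\begin{proof}
Call a non-final state $j$ of $\cB_1$ \emph{profitable} if
$g_j\ne O(\ell)$. Call it \emph{movable} if there are legs with
arbitrarily small $\ell$ that contain a letter $a$ with $A_a(j,j)<1$.

\head{Claim:} A profitable state is movable. If one of the two states
is profitable and the other is movable, then both are profitable.

\head{Proof of the claim:} If $j$ is profitable, there are words with
$g_j>0$ and arbitrarily small $\ell$. Each contains a letter with
$A_a(j,j)<1$, so $j$ is movable by Lemma~\ref{lem:legs}(1).

Now let $1$ be profitable and $2$ movable. Given $C>0$, choose $v$
with $\ell(v)<g_1(v)/C$. Next choose a prefix $w$ of a leg, ending at
its first letter with $A_a(2,2)<1$, such that $\ell(w)<g_1(v)/C$. From
state $2$, the word $w$ leads to state $1$ or to a final state with
probability at least $p$. So $g_2(wv)\ge p\,g_1(v)$, while
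$\ell(wv)<2g_1(v)/C$. {\bf (End of the claim.)}

\medskip
For an infinite word, let $S_t$ be the set of non-final states that
$\cB_1$ can reach on its first $t$ letters. Let $\mathsf R$ be the set
of words for which
\begin{itemize}
\item $S_t=\emptyset$ for infinitely many $t$, or
\item for some $j$, we have $S_t\subseteq\{j\}$ for all large $t$, and
  letters with $A_a(j,j)<1$ occur infinitely often.
\end{itemize}
This set is effectively $\omega$-regular, and
$\mathsf R\subseteq\La(\cB_1)$. We show that containment fails iff one
of the following holds.
\begin{enumerate}[(i)]
\item Some $u\alpha'\in\La(\cB_1)$ is such that $\alpha'$ has a track
  from a non-final state that $\cB_2$ can reach on $u$.
\item Both states are profitable, and $\cB_2$ can reach a non-final
  state.
\item Some $uw_1w_2\cdots\in\mathsf R$ is such that $\cB_2$ can reach
  a non-final state on $u$, and the $w_k$ are legs with
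  $\sum\ell(w_k)<1$.
\end{enumerate}

\noindent{\bf (Sufficiency.)} The words in (i) and (iii) are
counterexamples to containment. Assume (ii) and let $\varepsilon>0$.
Choose $v_1,v_2$ with $\ell(v_j)<\varepsilon g_j(v_j)$. Build a word
$W$ while propagating $(1,1)$ by the $A_a$. As long as the total mass
is at least $\frac12$, choose $j$ with mass at least $\frac14$ and
append $v_j$. This removes mass at least $g_j(v_j)/4$. So the process
ends, with $\ell(W)\le8\varepsilon$ and $g_1(W),g_2(W)>\frac12$.

Take such words $W_k$ with $\sum\ell(W_k)<1$, and a word $u$ on which
$\cB_2$ can reach a non-final state. On $uW_1W_2\cdots$, the automaton
$\cB_1$ meets a final state during each $W_k$, or at its start, with
conditional probability at least $\frac12$. So it accepts almost
surely. The automaton $\cB_2$ avoids its final states after $u$ with
positive probability.

\head{(Necessity.)} Let $\alpha\in\La(\cB_1)\setminus\La(\cB_2)$, and
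suppose that (i) and (ii) fail. By Lemma~\ref{lem:legs}(2),
$\alpha=uw_1w_2\cdots$ has the form required in (iii). It remains to
show $\alpha\in\mathsf R$.

This is clear if $S_t$ is empty at all but finitely many boundaries
between legs. Otherwise some state, say $1$, lies in $S_t$ at
infinitely many boundaries. If $w_k$ starts at such a boundary,
almost-sure acceptance gives $g_1(w_k\cdots w_n)\to1$ as $n\to\infty$.
Since $\ell(w_k\cdots w_n)\le\sum_{r\ge k}\ell(w_r)$ is arbitrarily
small for large $k$, the state $1$ is profitable. Also, letters with
$A_a(1,1)<1$ occur infinitely often. As (ii) fails, the claim shows
that $2$ is not movable. So from some position on, all letters of
$\alpha$ have $A_a(2,2)=1$. Almost-sure acceptance then forces
$2\notin S_t$ for all large $t$. Hence $\alpha\in\mathsf R$.

\head{(Effectiveness.)} For (i), enumerate the pairs $(S,i)$ such
that, for some $u$, the set $S$ consists of all states that $\cB_1$
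can reach on $u$, and $i$ is a non-final state that $\cB_2$ can reach
on $u$. The infinite words with a track from $i$ are recognized by a
deterministic B\"uchi automaton. Intersect this language with the
almost-sure languages of $\cB_1$ started in each state of $S$, and
test emptiness by Proposition~\ref{prop:csv}.

For (ii), the claim shows that both states are profitable iff
$g\ne O(\ell)$ and both are movable. This is decidable by
Lemma~\ref{lem:tests}.

For (iii), take a B\"uchi automaton for $\mathsf R$. Draw an edge
$r\to r'$ if legs with arbitrarily small $\ell$ lead from $r$ to $r'$.
Mark the edge if such legs can do so through an accepting state. This
graph is computable by Lemma~\ref{lem:tests}(1). Then (iii) holds iff
some cycle with a marked edge contains a state that is reachable on a
word on which $\cB_2$ can reach a non-final state. Indeed, in an
accepting run on a word as in (iii), the transitions between leg
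boundaries that recur infinitely often give such a cycle. Conversely,
we can follow the cycle forever, choosing the $k$th leg with
$\ell<2^{-k}$.
\end{proof}

\begin{thm}
\label{thm:alsure}
The problem whether $\La(\cB_1)\subseteq\La(\cB_2)$, for PBAs with at
most $n$ states each, is decidable if $n\le3$, $\Pone$-hard if $n=4$,
and $\Stwo$-complete if $n\ge5$. The algorithm allows the alphabet to
be part of the input, and the lower bounds hold over a fixed alphabet.
The same statements hold for containment of FPMs under the probable
semantics.
\end{thm}

\begin{proof}
{\bf (Upper bounds.)} A PBA without final states can be replaced by
one with a single state. Any other PBA with at most three states has
at most two non-final states, so Lemma~\ref{lem:decide} applies. For
FPMs use~\eqref{eq:dual}. Membership in $\Stwo$ is in
Proposition~\ref{prop:csv}.

{\bf (Lower bounds.)} Apply~\eqref{eq:stable}, with a common $\kappa$,
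to the two families of Lemma~\ref{lem:two}. This gives stable probes
$X$ and $Y$ with three states each, such that $Y=O(X)$ iff
$\Out(n_0)=\emptyset$. Lemma~\ref{lem:probes} turns them into FPMs
with four states. For five states use Theorem~\ref{thm:probable}(3).
Both bounds pass to the almost-sure semantics by~\eqref{eq:dual}.
\end{proof}

\section{Conclusions}
\label{sec:conc}

The $\Stwo$-completeness results of~\cite{CSV11} hold with at most
seven states, and almost-sure containment becomes undecidable at
exactly four states. Three questions remain. We have not determined
whether containment with four states is $\Stwo$-hard. We have not
shown that seven, six and four are the least numbers of states for
undecidability of emptiness, universality and containment under the
probable semantics; by Proposition~\ref{prop:barrier}, a proof would
have to supply algorithms for the numerical problems stated there.
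Finally, our alphabets are fixed but large, and the thresholds for two
letters may be higher.

\appendix
\section{Proof of Proposition~\ref{prop:barrier}}

(1) Given the matrices $N_a$, use~\eqref{eq:stable} to build stable
probes with $X(u)=\kappa^{|u|+1}$ and
$Y(u)=\kappa^{|u|+1}|(1,1)N_u|$. They have two and three states, and
$Y=O(X)$ iff the products are bounded. Now apply
Lemma~\ref{lem:probes}.

\medskip\noindent
(2) Let $\lambda,\lambda',\mu,\mu'\in(0,1)$ be rational. We use the
letters $\mathsf a,\mathsf b,\mathsf s,\mathsf c$. Take the stable
two-state probe over $\{\mathsf a,\mathsf b\}$ whose value on a word
with $n$ letters $\mathsf a$ and $m$ letters $\mathsf b$ is
$\frac12(\lambda')^n(\mu')^m$. Let $\cM$ be its three-state monitor,
with both $\mathsf s$ and $\mathsf c$ acting as $\#$.

Let $\cB$ have states $1,2,3$, where $3$ is initial and is the only
final state. Its transitions are listed below. An arrow without a
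label has probability $1$, and all remaining probability goes to $3$.
\[
\begin{array}{ll}
\mathsf a:\ 1\to1,\quad 2\xrightarrow{\lambda}2;\qquad\qquad &
\mathsf b:\ 1\xrightarrow{\mu}1,\quad 2\to2;\\[2pt]
\mathsf s:\ 1\to2,\quad 2\to1; &
\mathsf c:\ 1\xrightarrow{1/2}1,\quad 2\to1,\quad 3\xrightarrow{1/2}2 .
\end{array}
\]
Suppose $\cB$ accepts a word with probability $0$. Then $\mathsf c$
occurs infinitely often, since otherwise a run stays in $3$ with
positive probability. Also, some run eventually uses only transitions
of probability $1$ inside $\{1,2\}$. So the word has a suffix
$\mathsf cu_1\mathsf cu_2\cdots$ with
$u_k\in\mathsf a^*\mathsf s\mathsf b^*(\mathsf s\mathsf a^*\mathsf s\mathsf b^*)^*$.

Consider any word with such a suffix. Put $y_k=\lambda^n\mu^m$, where
$n$ and $m$ count the letters $\mathsf a$ and $\mathsf b$ of $u_k$. A
run that is in $3$ just before $\mathsf cu_k$ is in $1$ just after it
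with probability $y_k/2$, and is otherwise in $3$. From $1$, the next
$\mathsf c$ takes it with probability $\frac12$ to a run that never
visits $3$ again, and otherwise to $3$. So the acceptance probability
is $0$ iff $\sum y_k=\infty$.

It follows that $\Lp(\cM)\subseteq\Lp(\cB)$ iff
$\lambda^n\mu^m=O((\lambda')^n+(\mu')^m)$. Indeed, if the bound holds,
apply it to the first two $\mathsf s$-separated pieces of each $u_k$.
If it fails, repeat words $\mathsf c\mathsf a^n\mathsf s\mathsf b^m$
as in the construction of $\alpha^*$ in Lemma~\ref{lem:probes}.

Put $\gamma=\ln\lambda/\ln\lambda'+\ln\mu/\ln\mu'$. Then
$\lambda^n\mu^m\le\max((\lambda')^n,(\mu')^m)^\gamma$, with equality
up to a constant factor when $(\lambda')^n$ and $(\mu')^m$ are within
a constant factor of each other. So containment holds iff
$\gamma\ge1$.

Given $a,b,c,d$, replace $b$ and $d$ by $b^r$ and $d^r$, with $r$
large enough that $d<c$ afterwards. Take $\lambda=a$, $\lambda'=b$,
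$\mu=d/c$ and $\mu'=d$. Then $\gamma\ge1$ iff
$\ln a/\ln b\ge\ln c/\ln d$. Two such tests decide equality.\qed

\end{document}
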